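\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Types}{\mathcal{T}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\key}{\mathbf{u}}
\newcommand{\mI}{\mathsf{in}}
\newcommand{\mR}{\mathsf{run}}
\newcommand{\mO}{\mathsf{out}}

\title{The Instability of Regional Logics and the Hardness of Recognizing Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regions are the local states from which Petri nets are synthesized.
The regions of a condition/event transition system form an orthomodular poset, called a regional logic.
Conversely, a logic with enough two-valued states yields a transition system, and the logic is called stable if this system has no regions beyond those the logic already provides.
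Bernardinello, Ferigato, Pomello, and Puerto Aubel conjectured that every regional logic is stable and asked for a characterization of the stable logics.
This paper refutes the conjecture.
We construct a regional logic whose size doubles in every round of synthesis, so that it never becomes stable.
We also show that stability is coNEXPTIME-complete, even for regional logics given by their full order table, and that deciding whether a logic is regional is coNEXPTIME-complete, too.
\end{abstract}

\section{Introduction}

A condition/event transition system (CETS) describes a distributed system by its global states and its events.
The local states are recovered as \emph{regions}, the sets of states whose border is crossed in the same way by all arcs of an event \cite{ER90}.
Taking regions as conditions gives a Petri net with the specified behavior, which is the basis of net synthesis \cite{BBD15}.
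Under inclusion and complementation, the regions form an orthomodular poset, or \emph{logic} for short \cite{BP97,BFP03}.
Logics that arise in this way are called \emph{regional}.
They record which local states exclude each other and which of them fit into a common sequential component.

Synthesis also works in the opposite direction \cite{BP97,BFP03,BFPP17}.
If a logic $L$ has enough two-valued states, these are the global states of a CETS $A(L)$, whose events are the differences between them.
Every element of $L$ defines a region of $A(L)$.
If there are no other regions, then $L$ is called \emph{stable}.
In that case the synthesized system has exactly the local states that $L$ specifies.

Every stable logic is regional.
Bernardinello, Ferigato, Pomello, and Puerto Aubel \cite{BFPP18} conjectured the converse and left the characterization of stable logics as an open problem; see also \cite{P19}.
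The conjecture says that if any CETS implements $L$ exactly, then the canonical system $A(L)$ does.
Stability has been proved for several classes, such as the $\{0,1\}$-pastings of Boolean algebras, and some necessary conditions are known \cite{BFPP18}.
Adobbati, Ferigato, Gandelli, and Puerto Aubel \cite{AFGP19} found a composition and a refinement operation that produce further stable logics.
On the algorithmic side, recognizing the transition systems of elementary nets is NP-complete \cite{BBD97}.
We know of no earlier complexity classification for the corresponding questions about logics.
We study the following two problems, where a finite logic is given by the tables of its order and its complementation:
\begin{description}
\item[Stability] asks whether the given logic is stable.
\item[Regionality] asks whether the given logic is regional.
\end{description}

We show that the conjecture is false, and that repeating the synthesis does not repair it.
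We then prove that both problems are coNEXPTIME-complete.
By the nondeterministic time hierarchy theorem, neither problem lies in NP or in coNP.
This rules out the usual kinds of characterization, such as finitely many first-order axioms or forbidden substructures, without any unproved assumption.
Figure~\ref{fig:overview} lists the results.

\begin{figure}[h]
\centering
\begin{tabular}{l|l|l}
Question & Answer & Theorem\\ \hline
Is every regional logic stable? & no & \ref{thm:unstable}\\
Does repeated synthesis always reach a stable logic? & no & \ref{thm:unstable}\\
Stability, also restricted to regional logics & coNEXPTIME-complete & \ref{thm:stability}\\
Regionality & coNEXPTIME-complete & \ref{thm:regionality}
\end{tabular}
\caption{The results of this paper.}
\label{fig:overview}
\end{figure}

The counterexample and both lower bounds come from one construction.
The logic of a CETS can have two-valued states that are not states of the CETS.
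We show how to place the solutions of a constraint system among the two-valued states of a regional logic, and how to control the events between them.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:padding} presents this construction.
Section~\ref{sec:unstable} applies it to a constraint system with a single solution, which gives the counterexample.
Section~\ref{sec:stability} reduces the unsatisfiability of succinct $3$-CNF formulas to stability, and Section~\ref{sec:regionality} adapts the reduction to regionality.
Two verifications and the upper bound for regionality are collected in Section~\ref{sec:aux}.

\section{Preliminaries}
\label{sec:prelim}

All structures in this paper are finite.
A \emph{transition system} (TS) $A$ is a nonempty, weakly connected directed graph without loops or parallel arcs, whose nodes are called states and whose arcs are labeled by events.
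Every event labels some arc.
We identify a set with its indicator function.
A \emph{region} of $A$ is a function $f$ from the states to $\{0,1\}$ that has a \emph{signature} $sig_f$, which means that $f(q')-f(q)=sig_f(e)$ for every arc $q\xrightarrow{e}q'$.
The set of regions is $\Reg(A)$.
The TS $A$ is a \emph{CETS} if it satisfies three separation conditions:
\begin{enumerate}
\item any two distinct states get different values from some region;
\item if no $e$-arc leaves $q$, then $f(q)+sig_f(e)\notin\{0,1\}$ for some region $f$;
\item if no $e$-arc enters $q$, then $f(q)-sig_f(e)\notin\{0,1\}$ for some region $f$.
\end{enumerate}

A \emph{logic} \cite{PP91} is a poset $L$ with bounds $0\neq1$ and an order-reversing involution $x\mapsto x'$, subject to the following conditions.
If $x$ and $y$ are \emph{orthogonal}, that is, $x\le y'$, then $x\vee y$ exists.
Moreover, $x\vee x'=1$, and $x\le y$ implies $y=x\vee(y\wedge x')$.
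A (two-valued) \emph{state} of $L$ is a map $s:L\to\{0,1\}$ with $s(1)=1$ and $s(x\vee y)=s(x)+s(y)$ for orthogonal $x,y$.
We write $S(L)$ for the set of states, and every $x\in L$ defines the function $\hat x(s)=s(x)$ on it.
A set $P\subseteq S(L)$ is \emph{order-determining} if $x\le y$ whenever $\hat x\le\hat y$ on $P$.
The logic is \emph{rich} if $S(L)$ is order-determining.

A \emph{concrete logic} on a nonempty set is a family of $\{0,1\}$-valued functions on this set that contains $1$, is closed under $x\mapsto 1-x$, and contains $x+y$ whenever it contains $x,y$ with $x+y\le1$.
Under the pointwise order it is a logic in which orthogonal joins are sums.
Evaluation at a point is a state, and these states are order-determining.
For every TS $A$, the family $\Reg(A)$ is a concrete logic.
A logic is \emph{regional} if it is isomorphic to $\Reg(A)$ for a CETS $A$.

Let $P$ be a nonempty set of $\{0,1\}$-vectors with a common index set.
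The \emph{saturated TS} $A(P)$ has the states $P$ and, for all $p\ne q$, an arc from $p$ to $q$ labeled by the vector $q-p$.
We abbreviate $\Reg(A(P))$ to $\Reg(P)$ and speak of regions of $P$.
A \emph{square} is a quadruple $(a,b,c,d)$ of vectors, not necessarily distinct, with $a+d=b+c$.
It is \emph{trivial} if $\{a,d\}=\{b,c\}$.
By definition, $f:P\to\{0,1\}$ is a region if and only if
\begin{equation}
\label{eq:square}
f(a)+f(d)=f(b)+f(c)\qquad\text{for every square $(a,b,c,d)$ in $P$.}
\end{equation}
In particular, a region of $P$ restricts to a region of every nonempty subset of $P$.

For a rich logic $L$, we view states as vectors indexed by $L$ and put $A(L)=A(S(L))$ and $L^*=\Reg(S(L))$.
This is the synthesis of \cite{BFP03,BFPP18}, where the event $s'-s$ is written as the pair $(s\setminus s',s'\setminus s)$.
The map $x\mapsto\hat x$ embeds $L$ into $L^*$.
A logic is \emph{stable} if it is rich and this embedding is onto.

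\section{Witnesses and Paddings}
\label{sec:padding}

We first express regionality in terms of $S(L)$.
A \emph{witness} for $L$ is an order-determining set $P\subseteq S(L)$ all of whose regions are restrictions of functions $\hat x$.
Thus $L$ is stable if and only if $S(L)$ itself is a witness.
A set $P\subseteq S(L)$ is \emph{closed} if it contains the corner $d$ of every square $(a,b,c,d)$ in $S(L)$ with $a,b,c\in P$.
For $P=S(L)$, the first part of the next lemma is due to \cite{BFP03}.

\begin{lemma}
\label{lem:witness}
If $P\subseteq S(L)$ is nonempty and closed, then $A(P)$ is a CETS.
A logic is regional if and only if it has a witness.
\end{lemma}
\begin{proof}
The regions $\hat x$ separate the states in $P$.
Let $e=b-a$ be an event of $A(P)$, let $q\in P$, and assume that $\hat x(q)+sig_{\hat x}(e)\in\{0,1\}$ for all $x\in L$.
Then $d=q+b-a$ is a $\{0,1\}$-vector.
It is additive on orthogonal pairs and satisfies $d(1)=1$, so it is a state.
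As $(a,b,q,d)$ is a square, we get $d\in P$ and $q\xrightarrow{e}d$.
This is the second separation condition.
The third follows by applying it to $-e$.

Let $P$ be a witness and let $\bar P$ be its smallest closed superset.
A region $f$ of $\bar P$ agrees on $P$ with some $\hat x$.
By \eqref{eq:square}, the set of states in $\bar P$ where $f$ and $\hat x$ agree is closed, so it equals $\bar P$.
As $\bar P$ is order-determining, $L$ is isomorphic to the logic of the CETS $A(\bar P)$.

Conversely, let $L=\Reg(A)$, and let $P$ be the order-determining set of evaluations $s_q$ at the states $q$ of $A$.
Arcs $p\xrightarrow{e}p'$ and $q\xrightarrow{e}q'$ satisfy $s_{p'}-s_p=s_{q'}-s_q$.
Hence, for every region $f$ of $P$, the function $x(q)=f(s_q)$ is a region of $A$, and $f=\hat x$ on $P$.
\end{proof}

A \emph{constraint system} consists of pairwise disjoint nonempty sets, called \emph{blocks}, and a symmetric irreflexive \emph{conflict} relation on their elements, called \emph{options}.
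Distinct options of the same block are always in conflict.
The blocks are partitioned into five nonempty \emph{tracks}.
A \emph{solution} is a conflict-free set containing one option of every block.
We view it as a $\{0,1\}$-vector indexed by the options.
A \emph{clique} is a possibly empty set of pairwise conflicting options.

Let $G$ be a constraint system, whose options we call \emph{old}.
For distinct tracks $i,j$, let $T_{ij}$ be the set of old options in these two tracks.
Let $\Types$ be a family of sets of old options, called \emph{types}, that includes the ten sets $T_{ij}$.
The \emph{padding} of $G$ by $\Types$ adds to every block one new option for each $T\in\Types$, its \emph{$T$-wildcard}.
Outside its own block, a $T$-wildcard conflicts exactly with the old options that are not in $T$.

We write $Q$ for the set of solutions of the padding.
The solutions without wildcards are called \emph{proper}.
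They are the solutions of $G$, and they form the set $Z$.
The others are called \emph{padded} and form the set $W=Q\setminus Z$.
A solution is \emph{basic} if, apart from at most two blocks, it consists of wildcards of a single type.
The basic solutions form a set $W_0\subseteq W$.
We use three immediate facts:
\begin{description}
\item[(P1)] If a solution contains a $T$-wildcard, then all its old options lie in $T$.
\item[(P2)] Replacing some options of a solution by $T$-wildcards gives a solution, provided that the remaining old options lie in $T$.
\item[(P3)] One option, or two options that are not in conflict, can be completed by wildcards to a basic solution.
\end{description}
For (P3), use a type $T_{ij}$ that contains the old ones among the given options.

A function on $Q$ is \emph{linear} if it has the form $\omega(q)=\sum_{v\in q}\omega(v)$ for real weights $\omega(v)$.
Constants are linear, since a solution has one option in every block.
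For a clique $K$, the function $\chi_K(q)=|q\cap K|$ is linear and $\{0,1\}$-valued.
We write $\chi_v$ for $\chi_{\{v\}}$.

\begin{lemma}
\label{lem:linear}
Every padding has the following properties.
\begin{enumerate}
\item Every region of $W$ is the restriction of a linear function.
\item A linear function that is $\{0,1\}$-valued on $W_0$ equals $\chi_K$ or $1-\chi_K$ on all of $Q$, for some clique $K$.
\item A linear function that vanishes on $W_0$ vanishes on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be a region of $W$.
If two padded solutions differ only in that the option $u$ is replaced by $v$, then the change of $f$ depends only on $u$ and $v$.
Call it $\delta(u,v)$, and let $\delta(u,u)=0$.
Fix a solution $o$ consisting of wildcards, and let $o_B$ be its option in the block $B$.
For an option $v\in B$, fill all other blocks with wildcards that do not conflict with $v$.
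This filling is compatible with $v$ and with every wildcard $w\in B$.
Hence $\omega(v)=\delta(o_B,v)$ is defined, and $\delta(w,v)=\omega(v)-\omega(w)$ for every wildcard $w\in B$.
So $f-\omega$ does not change when, inside $W$, one option is replaced by a wildcard.

Let $q\in W$ contain a $T$-wildcard.
By (P1) and (P2), we can replace its old options one at a time by $T$-wildcards.
We can then replace its wildcards one at a time by those of $o$.
Thus $f-\omega$ is constant on $W$.

(2) Let $\omega$ be $\{0,1\}$-valued on $W_0$.
Two wildcards of one block have weights that differ by $0$ or $1$.
If two blocks each had wildcards of different weights, then varying these two blocks would give basic solutions whose values differ by $2$.
So there is a block $B_0$ such that, within each other block, all wildcards have the same weight.
By moving constants from the other blocks to $B_0$, which does not change the function, we make the weights of all wildcards outside $B_0$ zero.

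By (P3), every option of $B_0$ now has weight $0$ or $1$.
If $v\notin B_0$ is old and $w\in B_0$ is a wildcard not in conflict with $v$, then $\omega(w)+\omega(v)\in\{0,1\}$.
Hence $\omega(v)\in\{-1,0,1\}$, where $\omega(v)=1$ forces $\omega(w)=0$ and $\omega(v)=-1$ forces $\omega(w)=1$.
For any two old options outside $B_0$, some wildcard of $B_0$ conflicts with neither.
Therefore the weights $1$ and $-1$ do not both occur outside $B_0$.
If $-1$ occurs, we pass to $1-\omega$, represented by the weights $1-\omega(v)$ in $B_0$ and $-\omega(v)$ elsewhere.
Now all weights are $0$ or $1$.
By (P3), the options of weight $1$ form a clique.

(3) By (2), both the function and its negative are nonnegative on $Q$.
\end{proof}

The \emph{logic of the padding} is the concrete logic $L$ of all $\{0,1\}$-valued linear functions on $Q$.
By Lemma~\ref{lem:linear}, it consists of the functions $\chi_K$ and $1-\chi_K$.

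\begin{lemma}
\label{lem:padding}
Evaluation is a bijection from $Q$ to $S(L)$ that preserves squares in both directions.
Under this identification, $W_0$ is order-determining and $W$ is a witness.
Consequently, $L$ is regional, and $L$ is stable if and only if $\Reg(Q)=L$.
\end{lemma}
\begin{proof}
Let $s\in S(L)$.
The functions $\chi_v$ of a block sum to $1$, and conflicting options give orthogonal functions.
Hence $q=\{v\mid s(\chi_v)=1\}$ is a solution.
By additivity, $s(\chi_K)=\chi_K(q)$ for every clique $K$, so $s$ is the evaluation at $q$.
The logic contains all coordinates $\chi_v$, and all its elements are linear in them.
This gives injectivity and the claim about squares.

If $x,y\in L$ satisfy $x\le y$ on $W_0$, then Lemma~\ref{lem:linear}(2) applies to $y-x$ and gives $x\le y$ on $Q$.
By Lemma~\ref{lem:linear}(1,2), every region of $W$ extends to an element of $L$.
So $W$ is a witness and Lemma~\ref{lem:witness} applies.
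\end{proof}

\section{The Instability of Regional Logics}
\label{sec:unstable}

The simplest padding already refutes the conjecture:

\begin{theorem}
\label{thm:unstable}
There is a regional logic $L$ that is not stable.
Moreover, the logics $L_0=L$ and $L_{i+1}=L_i^*$ are all regional and satisfy $|L_i|=2^i|L|$, so none of them is stable.
\end{theorem}
\begin{proof}
Let $G$ have five blocks, one per track, each with a single option, and no conflicts.
Pad it by the ten types $T_{ij}$, and let $L$ be the logic of the padding.
It is regional by Lemma~\ref{lem:padding}.

There is exactly one proper solution $z$.
It has five old options, while a padded solution has at most two by (P1).
If $z+d=b+c$, then $b$ and $c$ together have at least five old options, so one of them is $z$.
Hence every square in $Q$ that involves $z$ is trivial.
The indicator of $\{z\}$ is therefore a region of $Q$.
It vanishes on $W$ but not on $Q$, so it is not in $L$ by Lemma~\ref{lem:linear}(3).
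Thus $L$ is not stable.

For a set $J$ disjoint from $Q$, let $M_J$ be the concrete logic of all functions $Q\cup J\to\{0,1\}$ whose restriction to $Q$ lies in $L$.
Then $M_J\cong L\times\{0,1\}^{|J|}$.
The indicator of $Q$ and those of the points of $J$ sum to $1$, so a state $s$ of $M_J$ gives the value $1$ to exactly one of them.
If this is a point of $J$, then $s$ is the evaluation at that point.
Otherwise, $s(x)$ depends only on the restriction of $x$ to $Q$, and $s$ is an evaluation at a point of $Q$ by Lemma~\ref{lem:padding}.
So we can identify $S(M_J)$ with $Q\cup J$.

A square that involves a point of $J$ is trivial, because the indicator of this point lies in $M_J$.
The squares inside $Q$ are the same as before.
Hence a region of $S(M_J)$ consists of a region of $W$ and arbitrary values on $J\cup\{z\}$.
As $W$ is a witness for $L$, we obtain $M_J^*\cong L\times\{0,1\}^{|J|+1}$.
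By induction, $L_i\cong L\times\{0,1\}^i$.
Each $L_{i+1}$ is regional, since $A(L_i)$ is a CETS by Lemma~\ref{lem:witness}.
\end{proof}

In this example $W$ is closed, so $A(W)$ is a CETS with logic $L$.
It has $10^5+5\cdot4^4+10$ states, and $A(L)$ has just one more.

\section{The Hardness of Stability}
\label{sec:stability}

Since regionality does not guarantee stability, one would like to test for it.
This section determines the cost of such a test:

\begin{theorem}
\label{thm:stability}
Stability is coNEXPTIME-complete under polynomial time many-one reductions.
It remains coNEXPTIME-hard on regional logics.
\end{theorem}

We reduce from the complement of \emph{succinct $3$-SAT}.
An instance is a Boolean circuit that describes a $3$-CNF formula $\varphi$ with variables $X_j$ and clauses $C_j$, both indexed by $j\in\{0,1\}^r$.
On input $j$, it outputs the three literals of $C_j$.
Deciding whether $\varphi$ is satisfiable is NEXPTIME-complete; see \cite{PY86} and \cite[Section~20.1]{P94}.

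We first turn $\varphi$ into an exponentially large system of equations of the form \eqref{eq:square}.
We then build a padding of polynomial size in which every proper solution stands for an unknown of this system.
Squares of proper solutions express the equations.
Squares with two padded corners copy the value of an unknown between the solutions that stand for it.

Call the words in $\{0,1\}^n$ \emph{names}, and let $\zero$ and $\key$ be two distinguished names.
A \emph{model} of a map $\lambda:\{0,1\}^n\times\{0,1\}^2\to\{0,1\}^n$ is a function $g$ from names to $\{0,1\}$ such that $g(\zero)=0$ and
\begin{equation}
\label{eq:model}
g(\lambda(k,0,0))+g(\lambda(k,1,1))=g(\lambda(k,0,1))+g(\lambda(k,1,0))
\qquad\text{for all }k\in\{0,1\}^n.
\end{equation}
The next lemma passes through one-in-three clauses \cite{S78}.
As in the NP-hardness proofs for regions in \cite{BBD97,RT17}, the clauses become sums that are switched on by a single key value, here $g(\key)$.
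The proof is in Section~\ref{sec:aux}.

\begin{lemma}
\label{lem:source}
From the circuit for $\varphi$, one can compute in polynomial time the names $\zero,\key$ and a circuit for a surjective map $\lambda$ with the following properties.
If $\varphi$ is satisfiable, then $\lambda$ has a model $g$ with $g(\key)=1$.
Otherwise, the zero function is the only model of $\lambda$.
\end{lemma}

Extend the circuit for $\lambda$ to a circuit with gates of fan-in at most two that has the inputs $(k,\beta_1,\beta_2)$ and $y_1,y_2,y_3\in\{0,1\}^n$, and computes on $n$ new wires the bitwise exclusive or
\[
y_4=\lambda(k,\beta_1,\beta_2)\oplus y_1\oplus y_2\oplus y_3 .
\]
Thus $y_1,\dots,y_4$ form the usual additive secret sharing of the name.
Let $V_\mR$ be the set of all wires, $V_\mI$ the set of wires carrying $(k,\beta_1,\beta_2)$, and $V_\mO$ the set of wires carrying $y_1,\dots,y_4$.
The wires of $\beta_1$ and $\beta_2$ are the \emph{selectors}.

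A \emph{record} consists of a \emph{mode} $\mu\in\{\mI,\mR,\mO\}$ and an assignment $V_\mu\to\{0,1\}$, which in mode $\mR$ must respect all gates.
The \emph{name} of a record is $\lambda(k,\beta_1,\beta_2)$ in mode $\mI$, it is $y_1\oplus\dots\oplus y_4$ in mode $\mO$, and it is the common value of both expressions in mode $\mR$.
The constraint system $G$ and its padding have the following parts:

\begin{description}
\item[Tracks] store one record each.
Every track has one block for each set $U$ of one, two, or three wires.
In mode $\mu$, this block \emph{sees} the wires $U\cap V_\mu$, with one exception: if $U$ contains both selectors, then it sees no wires in mode $\mI$.
An option of the block consists of a mode and an assignment to the wires seen in that mode.
In mode $\mR$, we omit the assignments that violate a gate whose input and output wires all lie in $U$.

\item[Conflicts] make the records consistent.
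Two options conflict if they give different values to a wire, if they lie in the same track and have different modes, or if one has mode $\mI$ and the other has mode $\mO$.

Hence a proper solution is the same as a tuple of five records that agree on common wires and among which the modes $\mI$ and $\mO$ do not both occur.
All five records assign $V_\mI$, or all five assign $V_\mO$.
So the records of a proper solution $z$ have a common name, $\name(z)$.
For a record $\rho$, we write $[\rho]$ for the solution with $\rho$ in all five tracks.

\item[Types] connect proper and padded solutions.
We fix a proper solution $z_0$ with name $\zero$ and let $\Types$ consist of the ten sets $T_{ij}$, the set $z_0$, and the empty set.
The types $T_{ij}$ copy values, and the type $z_0$ fixes the value at $\zero$.
The empty type is needed only in Section~\ref{sec:regionality}.
\end{description}

From now on, $Q,Z,W,W_0$ refer to this padding, and $L^\varphi$ is its logic.

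\begin{lemma}
\label{lem:size}
The tables of $L^\varphi$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
There are polynomially many options.
Old options of the same mode conflict only if they contradict each other on a wire.
Each of them agrees with at least one eighth of all assignments to $V_\mR$.
So a clique has at most eight old options per mode.
Its wildcards lie in a single block, so there are at most twelve of them.
Hence cliques have bounded size, and we can list all functions $\chi_K$ and $1-\chi_K$.
By Lemma~\ref{lem:padding}, equality and order among them are decided by their values on $W_0$, which has polynomial size.
\end{proof}

The following two lemmas relate models to regions.
The first says that the construction has no unintended squares.
Its proof is a case analysis, given in Section~\ref{sec:aux}.

\begin{lemma}
\label{lem:complete}
Let $g$ be a model of $\lambda$.
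Then the function $f_g$ with $f_g(z)=g(\name(z))$ for $z\in Z$ and $f_g=0$ on $W$ is a region of $Q$.
\end{lemma}

\begin{lemma}
\label{lem:sound}
If $Q$ has a region that is not in $L^\varphi$, then $\lambda$ has a nonzero model.
\end{lemma}
\begin{proof}
Let $f$ be such a region.
As $W$ is a witness, $f$ agrees on $W$ with some $x\in L^\varphi$.
The function $h=f-x$ is nonzero, vanishes on $W$, and satisfies the equations \eqref{eq:square}.

We first show that, on $Z$, the value of $h$ depends only on the name.
Let $z,z'\in Z$ differ only in track $i$, and choose $j\ne i$.
Replace all options of $z$ and $z'$ outside track $i$ by $T_{ij}$-wildcards.
By (P2), this gives $w,w'\in W$, and $z+w'=z'+w$.
Hence $h(z)=h(z')$.

Changing one track at a time, we get $h(z)=h([\rho])$ for every record $\rho$ of $z$.
A record of mode $\mR$ occurs in a common solution with its restriction to $V_\mI$, and in another one with its restriction to $V_\mO$.
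So $h([\,\cdot\,])$ has the same value at these three records.
Records of modes $\mI$ and $\mO$ that have the same name are restrictions of a common record of mode $\mR$.
Every name has records of both modes, because $\lambda$ is surjective.
Therefore $h(z)=g(\name(z))$ for a nonzero function $g$ from names to $\{-1,0,1\}$.

Next, let $w$ be the solution consisting of $z_0$-wildcards.
Exchanging the first tracks of $z_0$ and $w$ gives two padded solutions whose sum is $z_0+w$.
Hence $g(\zero)=h(z_0)=0$.
For fixed $k$, consider the four records $\rho$ of mode $\mI$ with the assignments $(k,\beta_1,\beta_2)$.
No block sees both selectors in this mode, so the four solutions $[\rho]$ form a square.
Thus $g$ satisfies \eqref{eq:model}.

It remains to control the sign of $g$.
We have $x=\chi_K$ or $x=1-\chi_K$ for a clique $K$.
If $K$ has no option of mode $\mO$, then $\chi_K([\rho])=0$ for all records $\rho$ of mode $\mO$.
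Otherwise, fix such an option in $K$.
It assigns at most three wires and so leaves one of the words $y_1,\dots,y_4$ untouched.
Hence every name has a record $\rho$ of mode $\mO$ that extends this option, and then $\chi_K([\rho])=1$.
In both cases there is one $\varepsilon\in\{0,1\}$ such that every name belongs to a solution $z\in Z$ with $x(z)=\varepsilon$.
Since $h=f-x$, all values of $g$ lie in $\{-\varepsilon,1-\varepsilon\}$.
So $g$ or $-g$ is a nonzero model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Lemmas~\ref{lem:padding} and~\ref{lem:size}, the logic $L^\varphi$ is regional and computable in polynomial time.
If $\varphi$ is unsatisfiable, then $L^\varphi$ is stable by Lemmas~\ref{lem:source} and~\ref{lem:sound}.
If $\varphi$ is satisfiable, then Lemmas~\ref{lem:source} and~\ref{lem:complete} give a nonzero region of $Q$ that vanishes on $W$.
By Lemma~\ref{lem:linear}(3), it is not in $L^\varphi$, so $L^\varphi$ is not stable.

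For the upper bound, a logic $L$ has at most $2^{|L|}$ states.
In exponential time we list them and test richness.
If $L$ is rich, we guess a function on $S(L)$ and verify that it satisfies \eqref{eq:square} and differs from every $\hat x$.
Hence instability is in NEXPTIME.
\end{proof}

\section{The Hardness of Regionality}
\label{sec:regionality}

By Theorem~\ref{thm:unstable}, regionality and stability are different problems.
Nevertheless, they have the same complexity:

\begin{theorem}
\label{thm:regionality}
Regionality is coNEXPTIME-complete under polynomial time many-one reductions.
\end{theorem}

The logic $L^\varphi$ is regional even for satisfiable $\varphi$, because a witness may omit all proper solutions.
We add one coordinate that forces every witness to contain a solution with name $\key$.

Fix $z_1\in Z$ with name $\key$, and let $w_1$ be the solution consisting of $\emptyset$-wildcards.
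These wildcards conflict with all old options, so $z_1$ and $w_1$ are the only solutions contained in $z_1\cup w_1$.
Define
\[
Q^+=(Q\times\{0\})\cup\{(z_1,1),(w_1,1)\},
\]
and let $t$ denote the last coordinate.
We extend functions from $Q$ to $Q^+$ by ignoring $t$.
Let $L^+$ be the concrete logic of $\{0,1\}$-valued linear functions on $Q^+$.
Its elements are the functions $x+\varepsilon t$ with $x\in L^\varphi$ and $\varepsilon\in\{-1,0,1\}$ whose values at the two new points lie in $\{0,1\}$.
They can be compared on $W_0\times\{0\}$ and these two points.
So the tables of $L^+$ are computable in polynomial time.

\begin{lemma}
\label{lem:plus}
If $\varphi$ is unsatisfiable, then $L^+$ is stable.
If $\varphi$ is satisfiable, then $L^+$ is not regional.
\end{lemma}
\begin{proof}
We first determine the states.
A state $s$ of $L^+$ restricts on $L^\varphi$ to the evaluation at some $q\in Q$.
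The element $t$ is orthogonal to $\chi_v$ for every $v\notin z_1\cup w_1$.
So $s(t)=1$ implies $q\in\{z_1,w_1\}$, and $(q,s(t))$ lies in $Q^+$.
If $x+t\in L^+$, then $s(x+t)=s(x)+s(t)$, and if $x-t\in L^+$, then $s(x)=s(x-t)+s(t)$.
Hence $s$ is the evaluation at $(q,s(t))$.
As in Lemma~\ref{lem:padding}, this identifies $S(L^+)$ with $Q^+$ and preserves squares in both directions.

Let $\varphi$ be unsatisfiable and let $f$ be a region of $Q^+$.
As $L^\varphi$ is stable, $f$ agrees on $Q\times\{0\}$ with some $x\in L^\varphi$.
The four points of $\{z_1,w_1\}\times\{0,1\}$ form a square, so
\[
f(z_1,1)-f(z_1,0)=f(w_1,1)-f(w_1,0).
\]
If $\varepsilon$ is this number, then $f=x+\varepsilon t\in L^+$.

Let $\varphi$ be satisfiable and let $g$ be a model with $g(\key)=1$.
By Lemma~\ref{lem:complete}, the extension of $f_g$ is a region of $Q^+$.
Suppose that $P$ is a witness for $L^+$.
Then $f_g$ agrees on $P$ with some $y=x+\varepsilon t\in L^+$.
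Every wildcard $v$ satisfies $f_g\le1-\chi_v$.
As $P$ is order-determining, $y\le1-\chi_v$ holds on all of $Q^+$.
So $y$ vanishes on $W\times\{0\}$ and at $(w_1,1)$.
Lemma~\ref{lem:linear}(3) gives $x=0$, and then $\varepsilon=0$.
Thus $f_g$ vanishes on $P$.

On the other hand, for an option $v\in z_1$, the point $(z_1,1)$ is the only one that violates $\chi_v\le1-t$.
It must therefore belong to $P$.
This contradicts $f_g(z_1,1)=g(\key)=1$.
\end{proof}

Stable logics are regional, so Lemma~\ref{lem:plus} proves the hardness claimed in Theorem~\ref{thm:regionality}.
For the upper bound it does not suffice to guess a witness, since checking it involves all its regions.
The next lemma, proved in Section~\ref{sec:aux}, avoids this alternation and completes the proof of the theorem.

\begin{lemma}
\label{lem:upper}
Regionality is in coNEXPTIME.
\end{lemma}

\section{Conclusion}

The canonical transition system of a logic can have more local states than the logic specifies, even when another CETS implements the logic exactly.
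A single additional global state is enough to cause this, and further rounds of synthesis can enlarge the logic forever.
Both the stable and the regional logics are coNEXPTIME-complete to recognize.
Efficiently checkable conditions, of the kind studied in \cite{BFPP18,AFGP19}, can therefore describe subclasses or superclasses of them, but not the classes themselves.

\section{Auxiliary Proofs}
\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:source}}

Let $n=r+3$.
For every $j\in\{0,1\}^r$, we use the three extra bits to form eight names
\[
X_j,\quad \neg X_j,\quad p^1_j,\quad p^2_j,\quad p^3_j,\quad p^4_j,\quad \zero_j,\quad \key_j.
\]
Let $\zero$ and $\key$ be $\zero_j$ and $\key_j$ for $j=0\cdots0$.
If $C_j=\ell_1\vee\ell_2\vee\ell_3$, we impose the following six equations, in which names stand for their values:
\begin{align*}
X_j+\neg X_j&=\key+\zero, & \zero_j+\zero&=\zero+\zero, & \key_j+\zero&=\key+\zero,\\
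p^1_j+p^2_j&=\ell_1+\zero, & p^2_j+p^3_j&=\neg\ell_2+\zero, & p^3_j+p^4_j&=\ell_3+\zero.
\end{align*}
We repeat two of them, so that the equations are indexed by $k\in\{0,1\}^n$.
Let $\lambda(k,0,0)$ and $\lambda(k,1,1)$ be the names on the left of equation $k$, and let $\lambda(k,0,1)$ and $\lambda(k,1,0)$ be those on its right.
Every name occurs, so $\lambda$ is surjective.
A circuit for $\lambda$ is obtained from the one for $\varphi$ in polynomial time.

Let $g$ be a model.
If $g(\key)=0$, then the equations force $g=0$.
If $g(\key)=1$, then $g$ defines a truth assignment.
It satisfies $C_j$, because $g(\ell_1)=g(\ell_3)=0$ implies $g(p^2_j)=g(p^3_j)=0$ and thus $g(\neg\ell_2)=0$.

Conversely, take a satisfying assignment, and give the value $0$ to all $\zero_j$ and the value $1$ to all $\key_j$.
If $\ell_2$ is true, give $(p^2_j,p^3_j)$ the values $(0,0)$.
If $\ell_2$ is false and $\ell_1$ is true, use $(1,0)$.
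Otherwise $\ell_3$ is true, and we use $(0,1)$.
In each case, the values $p^1_j=\ell_1-p^2_j$ and $p^4_j=\ell_3-p^3_j$ lie in $\{0,1\}$ and complete a model.
\qed

\subsection{Proof of Lemma~\ref{lem:complete}}

Let $a+d=b+c$ in $Q$.
In every block, $b$ and $c$ hold the same two options as $a$ and $d$, counted with multiplicity.
If $a$ and $d$ are both proper, or $b$ and $c$ are, then all four corners are proper.
If no corner is proper, then $f_g$ vanishes on the square.
Up to symmetry, three cases remain.

\begin{description}
\item[Case 1: only $a$ is proper.]
Let $T$ and $T'$ be types of wildcards in $b$ and $c$, respectively.
By (P1), $a\subseteq T\cup T'$.
Every type other than $z_0$ meets at most two tracks.
As there are five tracks, $a$ must agree with $z_0$ on an entire track.
Hence $\name(a)=\zero$, and $f_g$ vanishes on the square.

\item[Case 2: only $a$ and $b$ are proper.]
Then $c$ and $d$ have the same wildcards.
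Let $T$ be the type of one of them.
In every block where $a$ and $b$ differ, $c$ and $d$ hold two distinct old options, and both lie in $T$ by (P1).
If $T$ is $z_0$ or $\emptyset$, there is no such block.
Otherwise, all such blocks lie in two tracks.
So $a$ and $b$ agree on a track and have the same name.
Hence $f_g(a)=f_g(b)$, while $f_g(c)=f_g(d)=0$.

\item[Case 3: all corners are proper.]
Let $\rho_a,\rho_b,\rho_c,\rho_d$ be their records in the first track.
If $\rho_b$ is one of $\rho_a,\rho_d$, then $\rho_c$ is the other, and \eqref{eq:square} holds.
So assume that $\rho_b$ differs from both.
If $\rho_a$ and $\rho_d$ had different modes, then $\rho_b$ would take all its options from the one whose mode it shares.
Hence all four records have the same mode.

Let $D_a$ be the set of wires where $\rho_b$ agrees with $\rho_a$ but not with $\rho_d$, and define $D_d$ symmetrically.
These sets are nonempty, and they partition the wires on which $\rho_a$ and $\rho_d$ differ.
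Let $e\in D_a$ and $e'\in D_d$.
If the block of $\{e,e'\}$ saw both wires, then the option of $b$ in this block would differ from those of both $a$ and $d$.
So the mode is $\mI$, and $e,e'$ are the two selectors.
As this holds for every choice of $e$ and $e'$, the records $\rho_a$ and $\rho_d$ differ exactly on the selectors.
Thus, for some $k$, the four records are the four assignments $(k,\beta_1,\beta_2)$, with $\rho_a$ and $\rho_d$ opposite to each other.
For this square, \eqref{eq:square} is equation \eqref{eq:model}.
\qed
\end{description}

\subsection{Proof of Lemma~\ref{lem:upper}}

By Lemma~\ref{lem:witness}, we have to verify in nondeterministic exponential time that $L$ has no witness.
Every witness contains an order-determining set of at most $|L|^2$ states, one for each pair $x\not\le y$.
We list all order-determining sets $D\subseteq S(L)$ of at most this size.
There are $2^{O(|L|^3)}$ of them, and we accept if each is discarded by the following procedure.

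The procedure maintains a set $P$ with $D\subseteq P\subseteq S(L)$, initially $P=S(L)$.
Its invariant is that every witness containing $D$ is a subset of $P$.
In each round, it guesses a region $f$ of $P$ that is not the restriction of any $\hat x$.
It checks this guess and rejects if it is wrong.
Then there are two possibilities:
\begin{enumerate}
\item No $\hat x$ agrees with $f$ on $D$.
Since $f$ would restrict to a region of any witness containing $D$, there is no such witness, and $D$ is discarded.
\item Some $\hat x$ agrees with $f$ on $D$.
This $x$ is unique, because $D$ is order-determining.
Hence $f=\hat x$ on every witness containing $D$.
We replace $P$ by its proper subset $\{s\in P\mid f(s)=s(x)\}$, which contains $D$ and preserves the invariant.
\end{enumerate}
There are at most $|S(L)|$ rounds, each taking exponential time.
If $L$ has a witness, then some $D$ is never discarded.
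If $L$ has none, then the order-determining set $P$ is never a witness.
So a correct guess exists in every round, and every $D$ is eventually discarded.
\qed

\end{document}
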